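\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newcommand{\homeo}{\mathrm{Homeo}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cP}{\mathcal{P}}

\newtheorem*{theo*}{Theorem}
\newtheorem{lemm}{Lemma}[section]

\title{A short proof of the maximality of the group of
measure-preserving homeomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Le Roux's theorem that the volume-preserving
elements form a maximal closed subgroup of $\homeo_0(M)$. It applies to every
compact connected manifold $M$ of dimension at least two, triangulable or not.
\end{abstract}

\section{Introduction}

Which closed groups of homeomorphisms of a manifold are maximal? On the
circle, Giblin and Markovic~\cite{GM} classified the closed transitive groups
containing a non-constant path, following a proposal of Ghys~\cite{Gh}, and
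proved that $PSL(2,\mathbb{R})$ is maximal. On the two-sphere, Kwakkel and
Tal~\cite{KT} studied the question for groups containing the rotations. In all
dimensions $n\geq 2$, Le Roux~\cite{LR} showed that the stabilizer of a volume
on a closed triangulable manifold is maximal. This note gives a simpler proof
of his result.

Let $M$ be a compact connected topological manifold of dimension $n\geq 2$,
possibly with boundary. A Borel probability measure on $M$ is \emph{good} if
it has no atoms, has full support, and vanishes on $\partial M$. Let
$\homeo_0(M)$ be the group of homeomorphisms isotopic to the identity, with
the uniform topology. Fix a good measure $\mu$. Its stabilizer
$\homeo_0(M,\mu)$ is a proper closed subgroup of $\homeo_0(M)$.

\begin{theo*}
If $G$ is a closed subgroup of $\homeo_0(M)$ that strictly contains
$\homeo_0(M,\mu)$, then $G=\homeo_0(M)$.
\end{theo*}

The proof in~\cite{LR} works inside $G$. It constructs an element of small
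support that does not preserve $\mu$, then elements that carry an exactly
prescribed mass across a disk, and finally redistributes the mass of a
triangulation. Here no element of $G$ has to be constructed. As in the
classical primitivity criterion for permutation groups, we regard $G$ as an
invariant equivalence relation on the set of good measures. This set is
convex, and the theorem will come from the connectedness of a segment.
Localization, exact transfers within $G$, the annulus theorem and the
triangulation of $M$ are no longer needed.

We use two lemmas, neither of which involves $G$. The first is an openness
property of the kind given by Effros's theorem~\cite{Ef}, and we claim no
novelty for it. We prove it directly, borrowing two devices from the last
section of~\cite{LR}: balancing masses between adjacent cells, and applying
the Oxtoby--Ulam theorem cell by cell. The second lemma replaces a random
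placement of mass by a homeomorphism, for two measures at once. It is akin to
the elimination of randomization of Dvoretzky, Wald and Wolfowitz~\cite{DWW}.

\section{Moving measures}

Fix a metric on $M$. Let $\cP$ be the space of Borel probability measures on
$M$ with the weak topology, which is metrizable.

\paragraph{Classical tools}
We use the following three facts; they are collected, with references,
in~\cite[Section~2.1]{KKN}.
\begin{enumerate}
\item[(A)] \emph{The Oxtoby--Ulam theorem}~\cite{OU,Fa}. On a compact
connected manifold, any good measure is sent to any other by a homeomorphism
that is isotopic to the identity and fixes the boundary pointwise.
\item[(B)] \emph{Brown's cube model}~\cite{Br,Fa}. Given a good measure
$\omega$ on $M$, there is a continuous surjection $\pi:[0,1]^n\to M$ that maps
$(0,1)^n$ homeomorphically onto the complement of $\pi(\partial [0,1]^n)$ and
sends Lebesgue measure to $\omega$. (The last property is obtained by
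composing Brown's map with a homeomorphism given by (A).)
\item[(C)] \emph{Multiple transitivity.} Since $M$ is connected and $n\geq2$,
the group $\homeo_0(M)$ is transitive on ordered $r$-tuples of distinct
interior points, for every $r$.
\end{enumerate}

\paragraph{Cells}
Given finitely or countably many good measures, let $\omega$ be a convex
combination of them with positive coefficients. It is good, and we use (B) to
identify $(0,1)^n$ with an open subset of $M$, and $\omega$ with Lebesgue
measure. Let $\cD_p$ be the set of open dyadic cubes of side $2^{-p}$ in
$(0,1)^n$. We call these cubes \emph{cells adapted} to the given measures.
Each of these measures is bounded by a multiple of $\omega$. It is therefore
carried by $\bigcup_{s\in\cD_p}s$ for each $p$, and is determined by its
values on the cells of all sizes. The largest diameter $d_p$ in $M$ of a cell
of $\cD_p$ tends to $0$, because $\pi$ is uniformly continuous.

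A homeomorphism of $[0,1]^n$ fixing the boundary pointwise descends to $M$. So
does its Alexander isotopy~\cite{Al}, hence it defines an element of
$\homeo_0(M)$. Applying (A) to finitely many closed cubes in $[0,1]^n$, with
normalized measures, and extending by the identity, we get the following.
\begin{itemize}
\item[$(*)$] \emph{Let $B_1,\dots,B_r\subset(0,1)^n$ be disjoint open cubes of
diameter at most $\delta$ in $M$. Suppose that two good measures
$\lambda,\lambda'\ll\omega$ coincide outside $\bigcup B_i$, and that
$\lambda(B_i)=\lambda'(B_i)$ for all $i$. Then $\lambda'=h_*\lambda$ for some
$h\in\homeo_0(M)$ that moves points by at most $\delta$.}
\end{itemize}

The first lemma says that nearby good measures differ by a small
homeomorphism.

\begin{lemm}\label{l.open}
If good measures $\nu_k$ converge to a good measure $\nu$, then
$\nu_k=(h_k)_*\nu$ for some sequence $h_k\to\id$ in $\homeo_0(M)$.
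\end{lemm}

\begin{proof}
Take cells adapted to $\nu$ and all the $\nu_k$, and fix $p$. By (A), and
since $d_p\to0$, it suffices to send $\nu$ to $\nu_k$, for all large $k$, by
an element of $\homeo_0(M)$ that moves points by at most $3d_p$.

Join two cells of $\cD_p$ by an edge when they share an $(n-1)$-face in
$[0,1]^n$, and orient the edges arbitrarily. For each edge $e=(s,s')$ take an
open cube $B_e$ centred at the middle of the common face. We take these cubes
so small that they are disjoint and $B_e\subset\overline{s}\cup\overline{s'}$.
The difference of conditional measures
$$
\theta_e=\nu(\,\cdot\mid B_e\cap s)-\nu(\,\cdot\mid B_e\cap s')
$$
gives mass $1$ to $s$, mass $-1$ to $s'$, and mass $0$ to the other cells of
$\cD_p$. As the graph is connected, these mass vectors span the space of
vectors in $\mathbb{R}^{\cD_p}$ with zero sum. The vector
$(\nu_k(s)-\nu(s))_{s\in\cD_p}$ lies in that space, and it tends to $0$
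because the frontiers of the cells are $\nu$-null. So there are real numbers
$t_{k,e}$, tending to $0$ as $k\to\infty$, such that
$$
\lambda_k=\nu+\sum_e t_{k,e}\,\theta_e
\qquad\text{satisfies}\qquad
\lambda_k(s)=\nu_k(s)\ \text{ for all } s\in\cD_p .
$$
The density of $\lambda_k$ with respect to $\nu$ tends uniformly to $1$, so
$\lambda_k$ is good for large $k$. Each $\theta_e$ is carried by $B_e$ and has
total mass $0$. Thus $(*)$, applied to the cubes $B_e$, sends $\nu$ to
$\lambda_k$ moving points by at most $2d_p$. Applied to the cells of $\cD_p$,
it sends $\lambda_k$ to $\nu_k$ moving points by at most $d_p$.
\end{proof}

The second lemma moves two measures by the same homeomorphism.

\begin{lemm}\label{l.pairs}
Let $\alpha\neq\beta$ be good measures, and let $K$ be the closure in
$\cP\times\cP$ of $\{(h_*\alpha,h_*\beta):h\in\homeo_0(M)\}$. There are
numbers $a\neq b$ in $[0,1]$ such that, for all good measures $\sigma,\tau$,
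$$
\bigl(a\sigma+(1-a)\tau,\ b\sigma+(1-b)\tau\bigr)\in K .
$$
\end{lemm}

\begin{proof}
Take cells adapted to $\alpha$ and $\beta$. Let $c\in\homeo_0(M)$ act on each
cell of $\cD_p$, rescaled to $(-1,1)^n$, by $x\mapsto\|x\|_\infty\,x$. Under
iteration of $c$, every point of a cell $s$ converges to its centre $x_s$. By
dominated convergence,
\begin{equation}\label{e.atoms}
(\alpha_p,\beta_p):=\Bigl(\sum_{s\in\cD_p}\alpha(s)\,\delta_{x_s},\
\sum_{s\in\cD_p}\beta(s)\,\delta_{x_s}\Bigr)\in K .
\end{equation}
Since $K$ is invariant under $\homeo_0(M)$, fact (C) shows that
\eqref{e.atoms} holds for \emph{every} family $(x_s)_{s\in\cD_p}$ of distinct
interior points.

Fix a cell $A\in\cD_q$ for which $a=\alpha(A)$ and $b=\beta(A)$ are different.
Given $\sigma$ and $\tau$, choose the points $x_s$, for $s\in\cD_p$ and
$p\geq q$, independently at random: with law $\sigma$ if $s\subset A$, and
with law $\tau$ otherwise. As $\sigma$ and $\tau$ are good, the points are
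almost surely distinct and interior, so \eqref{e.atoms} holds. For a
continuous function $\varphi:M\to\mathbb{R}$, the random variable
$Y_p=\int\varphi\,d\alpha_p$ has mean
$m=a\int\varphi\,d\sigma+(1-a)\int\varphi\,d\tau$ and variance at most
$$
\|\varphi\|_\infty^2\sum_{s\in\cD_p}\alpha(s)^2
\leq\|\varphi\|_\infty^2\max_{s\in\cD_p}\alpha(s)=O(2^{-np}).
$$
Hence $\sum_p(Y_p-m)^2$ has finite expectation, and $Y_p\to m$ almost surely.
Using a countable dense set of functions $\varphi$, we get
$\alpha_p\to a\sigma+(1-a)\tau$ almost surely. In the same way
$\beta_p\to b\sigma+(1-b)\tau$ almost surely. The pair of limits belongs to
the closed set $K$.
\end{proof}

\section{Proof of the theorem}

By (A), every good measure can be written $u_*\mu$ with $u\in\homeo_0(M)$. The
measure determines the coset $uG$, because $G$ contains the stabilizer of
$\mu$. Therefore
$$
u_*\mu\sim v_*\mu\iff u^{-1}v\in G
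$$
defines an equivalence relation on good measures, invariant under
$\homeo_0(M)$.

This relation is closed among pairs of good measures. Indeed, suppose that
$\alpha_k\sim\beta_k$, $\alpha_k\to u_*\mu$ and $\beta_k\to v_*\mu$. By
Lemma~\ref{l.open} we may write $\alpha_k=(u_k)_*\mu$ and
$\beta_k=(v_k)_*\mu$ with $u_k\to u$ and $v_k\to v$. Then
$u^{-1}v=\lim u_k^{-1}v_k$ belongs to the closed group $G$.

Choose $f\in G$ with $f_*\mu\neq\mu$, and apply Lemma~\ref{l.pairs} to the
equivalent measures $\mu$ and $f_*\mu$. Since $\sim$ is invariant and closed,
we obtain $a\neq b$ such that
\begin{equation}\label{e.mix}
a\sigma+(1-a)\tau\ \sim\ b\sigma+(1-b)\tau
\qquad\text{for all good }\sigma,\tau .
\end{equation}

Now let $g\in\homeo_0(M)$ be arbitrary, and consider the segment of good
measures $\mu_t=(1-t)\mu+t\,g_*\mu$, $t\in[0,1]$. Put
$$
L(x,y)=\bigl(ax+(1-a)y,\ bx+(1-b)y\bigr).
$$
Taking $\sigma=\mu_x$ and $\tau=\mu_y$ in \eqref{e.mix} shows that
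$\mu_t\sim\mu_{t'}$ whenever $(t,t')\in L\bigl((0,1)^2\bigr)$. The linear map
$L$ has determinant $a-b\neq0$ and fixes the diagonal pointwise, so
$L\bigl((0,1)^2\bigr)$ is an open set containing $(t,t)$ for all $t\in(0,1)$.
Thus the equivalence relation $\mu_t\sim\mu_{t'}$ on the interval $(0,1)$ has
open classes, and by connectedness it has only one class. Letting $t\to0$ and
$t'\to1$, closedness gives $\mu\sim g_*\mu$, which means that $g\in G$. \qed

\end{document}
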